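# The Transverse Anomaly in a Magnetic Field: From the Son–Yamamoto Relation to Exact Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** I discuss the Son–Yamamoto relation between the transverse triangle anomaly and the $V-A$ correlator, and Vainshtein's formula for the vacuum magnetic susceptibility which follows from it. In the first part I derive a counterpart of this relation in QCD itself. It is an inequality, valid at every transverse momentum and every strength of the magnetic field. At zero momentum it gives $F_{\pi^0}^2(B)\ge 3eB/8\pi^2$ in the chiral limit. In the second part I turn to Yang–Mills–Chern–Simons duals with an arbitrary metric and an arbitrary bulk scalar. I extend the Son–Yamamoto relation to all orders in $B$ and show that it is the extreme case of a monotonicity law. In this class Vainshtein's value is a sharp upper bound on $|\chi|$, reached only when the scalar vanishes.

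## 1. Introduction

Shifman's review of the QCD sum rules [1] closes with a puzzle. In holographic models with chiral symmetry broken by boundary conditions, Son and Yamamoto (SY) found [2]

$$
w_T(Q^2)=\frac{N_c}{Q^2}-\frac{N_c}{f_\pi^2}\left[\Pi_A(Q^2)-\Pi_V(Q^2)\right]. \tag{1}
$$

Here $w_T$ is the transverse part of the vector–axial correlator, taken to first order in an external electromagnetic field. Matching (1) to the operator product expansion (OPE) gives the magnetic susceptibility of the quark condensate,

$$
\chi=-\frac{N_c}{4\pi^2f_\pi^2}\approx-9.0\ {\rm GeV}^{-2}, \tag{2}
$$

which Vainshtein had obtained from pion dominance [3]. The sum rules give $-3.15\pm0.3\ {\rm GeV}^{-2}$ [1,4].

Later work has mostly shown where (1) fails. Knecht, Peris and de Rafael argued that QCD does not obey it [5]. A bulk scalar spoils it in the hard wall [2], in the soft wall [6] and in a tachyon model [7]. Tensor fields have been added to generate $\chi$ [8]. As far as I know, no exact QCD statement has taken the place of (1), and no metric-independent statement covers models with a scalar.

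I will address three topics:

- An exact inequality which replaces (1) in QCD, and the resulting lower bound on the Goldstone decay constants (Sec. 3).
- The form of (1) to all orders in the field, and the inequalities which replace it for any scalar profile (Sec. 4).
- The reason why (2) comes out too large in these models (Sec. 5).

The QCD results have the same status as the usual QCD inequalities. The holographic results are theorems about a specified class of models. I do not calculate $\chi$ in QCD.

## 2. The left-right correlator and its OPE

I work in Euclidean space, with a constant magnetic field $B$ along $x_3$. Take two light quarks with equal charges $e_q$, say $d$ and $s$, and their nonsinglet currents, normalized by ${\rm tr}\,t^at^b=\delta^{ab}/2$. It is convenient to introduce

$$
k=\frac{N_c\,|e_qB|}{4\pi^2}. \tag{3}
$$

Let the momentum $q$ lie in the 1–2 plane, with $q^2=Q^2$, and let $i,j=3,4$. Couple sources $a_L,a_R$ to the left- and right-handed currents. Rotations in the 3–4 plane fix the form of their correlator:

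$$
H_{ij}\equiv\frac4{\cal V}\,\frac{\partial^2\ln Z}{\partial a^*_{Ri}\,\partial a_{Lj}}=\Pi\,\delta_{ij}+iW\epsilon_{ij}, \tag{4}
$$

where ${\cal V}$ is the four-volume.

The symmetric part is $\Pi=Q^2(\Pi_A-\Pi_V)$, for currents along the field. The antisymmetric part is the vector–axial correlator with its perturbative value removed [2,9],

$$
W=k\left(1-\frac{Q^2w_T}{N_c}\right). \tag{5}
$$

This fixes the sign of $\epsilon_{ij}$. Beyond first order in $B$, I use (5) as the definition of $w_T(Q^2,B)$. The quantity of interest is the ratio

$$
P(Q^2,B)=W/\Pi .
$$

The SY relation says that $P=k/f_\pi^2$ for all $Q^2$, to first order in $B$.

**Small momenta.** In the chiral Lagrangian, constant sources along the field cost the energy density $F^2(a_L-a_R)^2/8$. Hence in the chiral limit

$$
\Pi(0,B)=F^2(B), \tag{6}
$$

where $F(B)$ is the decay constant of the neutral Goldstone boson for the current components along the field. At zero field $F=f_\pi\approx92$ MeV.

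**Large momenta.** The leading operator in the chiral limit is the four-quark operator $O_{\beta\gamma}$ generated by one-gluon exchange between a left- and a right-handed current. Each quark line supplies one $\epsilon$ tensor, so that

$$
H_{\mu\nu}\propto\epsilon_{\mu\rho\alpha\beta}\,\epsilon_{\nu\sigma\alpha\gamma}\,q_\rho q_\sigma\,O_{\beta\gamma}/Q^6 .
$$

For $q$ along $x_1$ this gives $H_{33}\propto O_{22}+O_{44}$ and $H_{34}\propto-O_{43}$.

Let $p$ be the spin polarization of the condensate, that is, the ratio of $\langle\bar q\sigma_{12}q\rangle$ to $\langle\bar qq\rangle$, normalized to $+1$ for the lowest Landau level. With large-$N_c$ factorization,

$$
O_{\beta\gamma}\propto{\rm tr}\left[\sigma_\beta^\dagger(1+p\tau_3)\,\sigma_\gamma(1+p\tau_3)\right],\qquad \sigma_\mu=(-i\vec\tau,1).
$$

Thus $O_{44}\propto2(1+p^2)$, $O_{22}\propto2(1-p^2)$ and $O_{43}\propto-4ip$. At leading order in $\alpha_s$, and for any $B$,

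$$
P\to p\qquad(Q^2\to\infty). \tag{7}
$$

In a weak field $p=-\chi|e_qB|$, and (7) reduces to the OPE used in [2]. Vainshtein's formula therefore asserts that $P$ has the same value at $Q^2=0$ and at $Q^2=\infty$. Equation (7) will be used only to translate statements about $P$ into statements about condensates.

## 3. Positivity and the anomaly in QCD

Witten showed that $\Pi\ge0$ at zero field [10]; see also [11]. A magnetic field keeps the Euclidean measure positive, a fact which has been used to bound meson masses [12]. It also generates $W$, and this turns positivity into a quantitative statement:

$$
\boxed{\ |W(Q^2,B)|\le\Pi(Q^2,B),\qquad W(0,B)=k.\ } \tag{8}
$$

Both relations hold for any $N_c$ and any $B$. In the notation of (1), the first is

$$
\left|w_T-\frac{N_c}{Q^2}\right|\le\frac{N_c}{k}\,(\Pi_A-\Pi_V). \tag{9}
$$

This is the SY relation with $f_\pi^2$ replaced by $k$ and the equality replaced by an inequality. Together with (6), Eq. (8) gives

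$$
\boxed{\ F^2(B)\ge\frac{N_c\,|e_qB|}{4\pi^2}.\ } \tag{10}
$$

Let me derive these statements.

### The setting

Put the theory on a torus with sides $L_\mu$ and quantized magnetic flux, at $\theta=0$ and zero chemical potential. As usual in QCD inequalities [10,13], the gluon fields are cut off, so that they are smooth and their measure is positive. The quarks have a mass $m>0$.

The quark loop needs a regulator which preserves chiral symmetry and positivity. Let $D$ be the Dirac operator mapping one chirality space, ${\cal H}_+$, into the other, ${\cal H}_-$. I use the quark matrix

$$
M=\begin{pmatrix}m&-{\cal D}(a_R)^\dagger\\ {\cal D}(a_L)&m\end{pmatrix},\qquad {\cal D}=D\left(1+\frac{D^\dagger D}{\Lambda^2}\right).
$$

At zero sources the diagonal blocks of $M^{-1}$ are the positive operators

$$
E_+=\frac m{m^2+{\cal D}^\dagger{\cal D}},\qquad E_-=\frac m{m^2+{\cal D}{\cal D}^\dagger}.
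$$

Let $J_i$ be the derivative of ${\cal D}$ with respect to the source $a_ie^{iqx}$. Differentiating $\ln\det M$ twice gives

$$
H_{ij}=\frac2{\cal V}\,\langle G_{ij}\rangle,\qquad G_{ij}={\rm Tr}\left(E_+J_i^\dagger E_-J_j\right). \tag{11}
$$

The operator under the trace has order $-8$, so the trace converges.

The brackets denote the average over gluon fields and over the boundary phases of the valence quarks in the directions 3 and 4. These phases are constant potentials $0\le a_i<2\pi/L_i$, which form a torus ${\cal T}$. In a finite volume I set $\Pi=(H_{33}+H_{44})/2$ and take $W$ from ${\rm Im}\,H_{34}$.

The limits are taken in the order ${\cal V}\to\infty$, $m\to0$, $\Lambda\to\infty$. I make the customary assumption that they exist and do not depend on boundary phases. Equation (8) holds before any limit is taken.

### The inequality

Put $X_i=E_-^{1/2}J_iE_+^{1/2}$. Then $G_{ij}={\rm Tr}\,X_i^\dagger X_j$ is a Gram matrix, and

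$$
|{\rm Im}\,G_{34}|\le\sqrt{G_{33}G_{44}}\le\tfrac12(G_{33}+G_{44}).
$$

Averaging with a positive measure proves the first relation in (8).

### The value at zero momentum

The second relation expresses the anomaly. I need it for the regulated trace (11), with no expansion in $B$, and so I derive it for each gluon field separately.

At $q=0$ one has $J_i=\partial{\cal D}/\partial a_i$. Let ${\cal P}(a)$ be the orthogonal projector in ${\cal H}_+\oplus{\cal H}_-$ onto the graph of $K={\cal D}/m$. The maps

$$
u=\binom1K(1+K^\dagger K)^{-1/2},\qquad v=\binom{-K^\dagger}1(1+KK^\dagger)^{-1/2}
$$

are isometries onto the graph and its complement. One finds $v^\dagger(\partial_i{\cal P})u=v^\dagger\partial_iu=X_i$. Therefore

$$
G_{ij}={\rm Tr}\,({\cal P}\,\partial_i{\cal P}\,\partial_j{\cal P}),\qquad \Omega\equiv{\rm Tr}\,({\cal P}\,d{\cal P}\wedge d{\cal P})=2i\,{\rm Im}\,G_{34}\;da_3\wedge da_4 . \tag{12}
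$$

The form $\Omega$ is periodic, because a shift of $a_i$ by a period is a gauge transformation independent of $a$.

The projector ${\cal P}$ differs from the projector onto ${\cal H}_-$ by an operator of order $-3$, which is Hilbert–Schmidt in four dimensions. Under any smooth deformation with this property, parametrized by $t$,

$$
\partial_t\Omega=d\,{\rm Tr}\left({\cal P}\,[\partial_t{\cal P},d{\cal P}]\right).
$$

Hence $\int_{\cal T}\Omega$ does not change. I make two such deformations.

First, since ${\cal T}$ is compact, there is a smooth family of maps $j(a):\mathbb C^n\to{\cal H}_-$, periodic up to the same gauge transformations, for which $T={\cal D}\oplus j$ is surjective for every $a$. Replace ${\cal D}$ by ${\cal D}\oplus tj$ and raise $t$ from 0 to 1. At $t=0$ this only adds a constant summand to the graph.

Second, send $m$ to zero. This is a smooth deformation because $TT^\dagger$ is invertible. The projector becomes the projector onto $\ker T\oplus{\cal H}_-$.

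It follows that $(i/2\pi)\int_{\cal T}\Omega$ is the first Chern number $c_1$ of the finite-dimensional bundle $\ker T$. By definition this is the Chern number of the index bundle of ${\cal D}$. It equals that of $D$, since the two operators differ by an invertible factor.

Now I use the Atiyah–Singer theorem for families [14]. For Dirac operators on a flat torus $T^4$, coupled to a bundle ${\cal E}$ over $T^4\times{\cal T}$, it states that ${\rm ch}({\rm ind}\,D)=\int_{T^4}{\rm ch}({\cal E})$.

The boundary phases contribute $da_3\wedge dx_3+da_4\wedge dx_4$ to the curvature of ${\cal E}$. The square of this form fills the directions 3 and 4, and it must be multiplied by the trace of the field strength in the 1–2 plane. The gluon field is traceless and drops out. Thus

$$
|c_1|=N_c\,\frac{|e_qB|L_1L_2}{2\pi},
$$

with a sign which is the same for all gluon fields.

The area of ${\cal T}$ is $(2\pi)^2/L_3L_4$. By (12), the average of ${\rm Im}\,G_{34}$ over ${\cal T}$ has magnitude

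$$
\frac{|c_1|L_3L_4}{4\pi}=\frac{k{\cal V}}2 .
$$

Inserting this in (11) gives $W(0,B)=k$ and completes the derivation of (8).

The ingredients of this argument have a history. Vafa and Witten used topology and background gauge fields to bound Dirac eigenvalues [13]. The use of graphs to represent characteristic forms is due to Quillen [15]. In band theory, the symmetric part of $G_{ij}$ is called the quantum metric, and its bound by the Chern number is well known [16]. Peotta and Törmä applied that bound to the superfluid weight [17]. Equation (10) identifies $F^2$ as a quantum metric of the Dirac operator.

### The neutral pion

So far only connected diagrams have appeared, and (10) applies to the $K^0$ in the three-flavor chiral limit. For the $\pi^0$ there are also disconnected diagrams, since $e_u\ne e_d$. They have a definite sign.

For real sources, the exchange $a_L\leftrightarrow a_R$ turns

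$$
\det M=\det\left[m^2+{\cal D}(a_R)^\dagger{\cal D}(a_L)\right]
$$

into its complex conjugate. The determinant is to be regulated so that this remains true. If $l$ is the quark loop with one left-handed vertex, summed over flavors, the loop with one right-handed vertex is then $l^*$. The disconnected part of $H_{33}$ is proportional to $\langle|l|^2\rangle-|\langle l\rangle|^2\ge0$.

For the generator $\tau^3/2$ the connected part is the mean of the $u$- and $d$-quark expressions (11). Each obeys (8) with its own charge. For $N_c=3$, in the chiral limit,

$$
\boxed{\ F_{\pi^0}^2(B)\ge\frac{N_c(|e_u|+|e_d|)B}{8\pi^2}=\frac{3eB}{8\pi^2}.\ } \tag{13}
$$

The right-hand side exceeds $f_\pi^2$ once $eB>0.22\ {\rm GeV}^2$.

### How good is the bound?

For free quarks with $m\to0$, only the lowest Landau level survives in (11); the other levels give terms which vanish with $m$. In that level $J_3=\pm iJ_4$, and

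$$
\Pi=W=2N_c\,\frac{|e_qB|}{2\pi}\,e^{-Q^2/2|e_qB|}\int\frac{d^2p}{(2\pi)^2}\,\frac{m^2}{(p^2+m^2)^2}=k\,e^{-Q^2/2|e_qB|}.
$$

The inequality is saturated at every $Q^2$. Its constant therefore cannot be improved by any argument valid for each gluon field.

A linear growth of $F^2$ with $B$ had been found in the lowest-Landau-level approximation and in models [18]. Equation (10) requires neither. For the $K^0$ it gives $F\ge159$ MeV at $eB=1\ {\rm GeV}^2$. This is the scale seen on the lattice, where $f_{K^0}$ rises with the field to $180.9(5)$ MeV [19]. That calculation is not in the chiral limit, so the comparison is only indicative.

## 4. Holography at an arbitrary field

Consider the Yang–Mills–Chern–Simons theory of [2], supplemented by a bifundamental scalar with any background profile. As usual, the background is not affected by $B$. A constant magnetic field solves the bulk equations.

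For transverse momentum, the components $i=3,4$ of the neutral left and right gauge fields decouple from the other fluctuations. Choose the fifth coordinate $y$ so that the derivative term is canonical. The quadratic action, exact in $B$, is

$$
\frac S{\cal V}=\frac14\int_0^Y\!dy\left[L_i'^2+R_i'^2+Q^2h\,(L_i^2+R_i^2)+\frac U2(L_i-R_i)^2+ik\,\epsilon_{ij}(L_iL_j'-R_iR_j')\right]. \tag{14}
$$

The function $h(y)>0$ encodes the metric and the dilaton, and $U(y)\ge0$ is proportional to the square of the scalar. Both are arbitrary continuous functions on $[0,Y]$, with the ultraviolet cutoff at $y=0$. At $y=Y$ I impose the SY conditions $L=R$, $L'=-R'$.

The SY models have $U\equiv0$ and $Y=1/f_\pi^2$. In their notation $dy=dz/2f^2(z)$.

The result is as follows. For all $h$, $U$ and $k>0$, and for $0\le Q_1<Q_2$,

$$
\boxed{\ 0<P(Q_2^2,B)\le P(Q_1^2,B)\le\frac k{F^2(B)}\le\tanh\frac k{f_\pi^2}.\ } \tag{15}
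$$

If $U\not\equiv0$, then $P$ is strictly decreasing and the last inequality is strict. If $U\equiv0$, then for every metric and every $Q^2$

$$
\boxed{\ w_T=\frac{N_c}{Q^2}-\frac{N_c}{k}\,\tanh\!\left(\frac k{f_\pi^2}\right)(\Pi_A-\Pi_V).\ } \tag{16}
$$

Equation (16) is the SY relation to all orders in $B$. It reduces to (1) in a weak field, and it saturates the QCD inequality (9) in a strong one. Hyperbolic dependence on $B$ is familiar from zero-momentum solutions of the Sakai–Sugimoto model [20]. Here it holds at all momenta.

The derivation takes four steps.

### A maximum principle

For the combinations $L=L_3+iL_4$ and $R=R_3+iR_4$, the field equations are real:

$$
\begin{aligned}
L''-kL'&=Q^2hL+\tfrac12U(L-R),\\
R''+kR'&=Q^2hR+\tfrac12U(R-L).
\end{aligned} \tag{17}
$$

Let $Q>0$. Suppose that $(L,R)$ obeys the conditions at $Y$, is nonnegative at some $y_0<Y$, and satisfies (17) with "$=$" replaced by "$\le$". Then $L,R\ge0$ on $[y_0,Y]$.

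Indeed, suppose that the smaller of the two minima is negative, and that it belongs to $L$. At that point $L\le R$, $L'=0$ and $L''\ge0$. This remains true if the point is $Y$, because there $L'\le0$, $R'\le0$ and $L'+R'=0$. The left-hand side of (17) is then nonnegative and the right-hand side is negative, a contradiction.

In particular, a solution is uniquely determined by its values at any $y_0<Y$.

### An integral representation

From now on subscripts label solutions. Let $(L_1,R_1)$ and $(L_2,R_2)$ have boundary values $(1,0)$ and $(0,1)$ at $y=0$. Differentiating the on-shell action gives the two eigenvalues of $H$:

$$
\Pi+W=2R_1'(0),\qquad\Pi-W=2L_2'(0).
$$

Introduce

$$
\Delta=L_1R_2-L_2R_1,\qquad\omega_L=L_1L_2'-L_2L_1',\qquad\omega_R=R_2R_1'-R_1R_2' .
$$

By uniqueness, $\Delta$ has no zeros on $[0,Y)$, so it is positive there. The field equations give

$$
\omega_L'=k\omega_L-\tfrac12U\Delta,\qquad\omega_R'=-k\omega_R-\tfrac12U\Delta .
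$$

The boundary conditions give $\Delta(Y)=0$ and $\omega_L(Y)=\omega_R(Y)=-\Delta'(Y)/2$. This common value is nonzero. Otherwise some combination of the two solutions would vanish at $Y$ together with its derivative, and hence identically.

Integrating the two first-order equations, and using $\omega_L(0)=L_2'(0)$ and $\omega_R(0)=R_1'(0)$, I obtain

$$
\Pi\pm W=\int e^{\pm ky}\,d\mu_Q(y),\qquad d\mu_Q=\left[U\Delta+|\Delta'(Y)|\,\delta(y-Y)\right]dy. \tag{18}
$$

The measure is positive, and it is supported where chiral symmetry is broken. Consequently

$$
P=\frac{\int\sinh ky\;d\mu_Q}{\int\cosh ky\;d\mu_Q}>0. \tag{19}
$$

For $U\equiv0$ the measure sits at the single point $Y$. Then $P=\tanh kY$ at all momenta, which is (16).

### Dependence on the momentum

Let $\Phi(y)$ be the matrix whose columns are the solutions with values $(1,0)$ and $(0,1)$ at $y_0$. Then $(\ln\Delta)'(y_0)={\rm tr}\,\Phi'(y_0)$. The entries of $\Phi$ are nonnegative by the maximum principle.

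Take $0<Q_1<Q_2$ and put $\Psi=\Phi_{Q_1}-\Phi_{Q_2}$. Its columns vanish at $y_0$. They obey (17) at $Q_2$, with the additional nonpositive term $-(Q_2^2-Q_1^2)h\,\Phi_{Q_1}$ on the right. The maximum principle gives $\Psi\ge0$, and so $\Psi'(y_0)\ge0$.

For a diagonal entry the last inequality is strict. If its first derivative vanished at $y_0$, its second derivative there would be $-(Q_2^2-Q_1^2)h<0$, contradicting $\Psi\ge0$.

Therefore $\Delta_{Q_2}/\Delta_{Q_1}$ is strictly decreasing in $y$. This ratio is the density of $\mu_{Q_2}$ with respect to $\mu_{Q_1}$. At $y=Y$ the same is true of its limit, by l'Hôpital's rule.

By (19), $P$ is the mean of the increasing function $\tanh ky$ with weight $\cosh ky\,d\mu_Q$. Multiplying a weight by a decreasing function lowers the mean of an increasing function; this is Chebyshev's integral inequality. The decrease is strict unless the weight sits at one point. This proves the monotonicity in (15), which extends to $Q_1=0$ by continuity.

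### Zero momentum

Write $L=V+A$ and $R=V-A$. At $Q=0$, Eq. (17) and the conditions at $Y$ give

$$
V'=kA,\qquad A''=(k^2+U)A,\qquad A(Y)=0 .
$$

Put $u=-A'/A$. The two solutions defined above have $2R_1'(0)=u(0)+k$ and $2L_2'(0)=u(0)-k$. Hence $W(0)=k$, as in QCD, and $F^2=u(0)$.

The function $u$ obeys $u'=u^2-k^2-U$ and tends to $+\infty$ at $Y$. This forces $u>k$ everywhere, since a solution with $u\le k$ at one point cannot subsequently exceed $k$. I may thus set $u=k\coth kg$ with $g\ge0$, and

$$
g'=-1+U\,\frac{\sinh^2kg}{k^2},\qquad g(Y)=0 .
$$

Let $g_0$ be the corresponding function at $k=0$. It obeys $g_0'=-1+Ug_0^2$, with $g_0(Y)=0$ and $g_0(0)=1/f_\pi^2$. Subtracting,

$$
(g_0-g)'\le U(g_0+g)(g_0-g),
$$

with strict inequality wherever $U>0$ and $y<Y$.

The function $(g_0-g)\exp[-\int_0^yU(g_0+g)]$ is therefore nonincreasing, and it vanishes at $Y$. So $g(0)\le1/f_\pi^2$, that is,

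$$
F^2(B)\ge k\coth\frac k{f_\pi^2}, \tag{20}
$$

with equality only for $U\equiv0$. This completes the derivation of (15).

The non-strict inequalities survive the removal of the ultraviolet cutoff and the limit $Y\to\infty$, which gives soft-wall models.

## 5. Why is Vainshtein's value too large?

Let me return to a weak field. At $k=0$ one has $\Delta=VA$, the product of the usual bulk-to-boundary propagators. Expanding (19) gives the exact replacement for (1) in the models (14):

$$
\boxed{\ w_T=\frac{N_c}{Q^2}-r(Q^2)\,\frac{N_c}{f_\pi^2}(\Pi_A-\Pi_V),\qquad r(Q^2)=f_\pi^2\,\frac{\int y\,d\mu_Q}{\int d\mu_Q}.\ } \tag{21}
$$

The factor $r$ is the mean depth at which a probe of momentum $Q$ meets chiral symmetry breaking, in units of $1/f_\pi^2$. The anomaly fixes $r(0)=1$. The Chebyshev argument, applied to the function $y$, shows that $r$ decreases strictly unless $U\equiv0$.

Matching to the OPE through (7) now gives

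$$
\chi=-r(\infty)\,\frac{N_c}{4\pi^2f_\pi^2},\qquad |\chi|\le\frac{N_c}{4\pi^2f_\pi^2}, \tag{22}
$$

with equality if and only if $U\equiv0$. At finite field the same matching gives $p\le\tanh(k/f_\pi^2)$. The case of equality is the nonlinear form of Vainshtein's formula.

This locates the difficulty. Equation (1) requires chiral symmetry to be broken at a single depth. But for $U\equiv0$ the propagators, and with them $\Pi$, are exponentially small at large $Q$. The four-quark term used to extract $\chi$ is then absent. Any scalar which restores that term makes $r<1$ at every $Q^2>0$. The correction to (2) thus has the sign required by the sum rules, whatever the metric.

Its size is another matter. At large $Q$ the measure concentrates at the lower edge of its support. Take an asymptotically AdS metric, with $y=g_5^2z^2/2$ and $U\,dy=\sigma^2z^3dz$. Then $V\approx A\approx QzK_1(Qz)$, and

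$$
r(Q^2)\approx\frac{g_5^2f_\pi^2}{2Q^2}\,\frac{\int_0^\infty x^7K_1^2\,dx}{\int_0^\infty x^5K_1^2\,dx}=\frac{24}7\,\frac{g_5^2f_\pi^2}{Q^2}. \tag{23}
$$

The two integrals equal $384/35$ and $8/5$. As a check, this gives $1-Q^2w_T/N_c=2\tau g_5^2\sigma^2/Q^6$ with $\tau=96/35$, in agreement with the number $2.74286$ found in [6]. As noted there, such models have $\chi=0$.

To obtain both dimension-six terms of the OPE one has to leave the class (14). The representation (18) shows a simple way to do so. Add to the action the term

$$
ik\int dy\,(\kappa-1)\,\epsilon_{ij}A_iV_j',\qquad\kappa(0)=1 .
$$

With $A$ understood as the gauge-invariant combination of the axial field and the phase of the scalar, this term changes neither the anomaly nor the zero-field two-point functions. Scalar-dependent couplings of this general kind occur in tachyon models [7].

To first order in $k$ one has $W/k=1+2\int\kappa AV'\,dy$. The zero-field equations give $AV'-VA'=\mu_Q([y,Y])$. Choose $\kappa'=-bU$, where $b(y)$ is continuous and $b(Y)=0$. Integration by parts then yields

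$$
r(Q^2)=f_\pi^2\,\frac{\int\ell\,d\mu_Q}{\int d\mu_Q},\qquad\ell(y)=b(y)+\int_0^y\kappa\,dy'. \tag{24}
$$

Again $r(0)=1$, because $V=1$ at $Q=0$. For the scalar profile used in (23), one now has $r(\infty)=f_\pi^2\,b(0)$.

The choice $b(0)=0.35/f_\pi^2$ reproduces the anomaly, the $1/Q^6$ terms of both correlators and the sum-rule value of $\chi$. This is a fit, since $b(0)$ is free. In the enlarged class, the bound (22) persists whenever $\ell$ is nondecreasing. Without some such condition, holography and the anomaly do not constrain $\chi$.

## 6. In place of conclusions

The connection which Son and Yamamoto found between the transverse anomaly and the $V-A$ correlator does exist in QCD. It takes the form of the inequality (9), and it forces the neutral Goldstone decay constants to grow at least as $\sqrt B$.

In the dual models (14), the equality (1), its nonlinear form (16) and Vainshtein's formula all describe one extreme situation, in which chiral symmetry is broken at a single point of the fifth dimension. Spreading the breaking through the bulk can only lower $|\chi|$.

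One question remains open. In QCD I have shown that $|P|\le1$, but not that $P$ decreases with $Q^2$. If it does, (22) is a QCD inequality as well. Both $\Pi$ and $W$ are Euclidean two-point functions in a static field, so the lattice can examine this directly.
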